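\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title[The converse of the equivariant Lefschetz theorem]{A short proof of the converse of the equivariant Lefschetz fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hF}{\widehat{F}}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\begin{document}

\begin{abstract}
Let $G$ be a discrete group, and let $X$ be a cocompact proper smooth $G$-manifold which is a $G$-Jiang space and satisfies the standard gap hypotheses. Weber proved that a $G$-map $f\colon X\to X$ with vanishing equivariant Lefschetz class can be equivariantly deformed to a map without fixed points.

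We give a short proof which needs no Reidemeister traces and no equivariant Nielsen invariants. The Jiang condition provides a covering on which all lifts of the map are equivariant and equivariantly homotopic. Counting their fixed points shows that the fixed point orbits cancel in pairs.
\end{abstract}

\maketitle

\section{Introduction}

A self-map of a finite complex which has no fixed points has Lefschetz number zero. In general, the vanishing of this number does not allow one to remove the fixed points by a homotopy. It does so for compact manifolds of dimension at least three which are Jiang spaces. On such a space all fixed point classes have the same index~\cite[Chapter~II]{jiang}, and classes of index zero can be removed~\cite{wecken}.

This note concerns the equivariant form of that result. Let a discrete group $G$, possibly infinite, act properly and cocompactly on a smooth manifold $X$. L\"uck and Rosenberg~\cite{LR} attach to a $G$-map $f\colon X\to X$ an equivariant Lefschetz class $L_G(f)$, which is zero if $f$ has no fixed points. Weber~\cite[Theorem~6.3]{weber} proved the converse for $G$-Jiang spaces satisfying the standard gap hypotheses. We give a new proof of her theorem in its full generality; see Theorem~\ref{thmmain}.

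Weber's argument rests on the generalized equivariant Lefschetz invariant and the refined fixed point theorem of~\cite{weberuniv}. From these she derives equivariant Nielsen invariants. She then shows that these are sharp bounds, by merging fixed point orbits of possibly different isotropy types. This also gives results without the Jiang condition, which we do not reprove.

For the converse of the Lefschetz theorem, one can do without all of these steps. We consider one component $M$ of a fixed point set $X^H$ at a time. A lift of $f$ to the universal covering $\tM$ need not commute with the lifted group action. Under the Jiang condition, its failure to do so is a \emph{homomorphism} onto a central group $N$ of deck transformations. On $\tM/N$, all lifts of $f$ are therefore equivariant, and they are equivariantly homotopic. The index of each class of fixed point orbits is then just the orbifold Lefschetz number of one such lift, and this number does not depend on the lift. Apart from standard facts of topology, we quote only the definition, the homotopy invariance and the fixed point formula for the orbifold Lefschetz number~\cite{LR}. This formula is the forward direction of the Lefschetz theorem, and Weber's proof uses a refinement of it.

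Several ingredients are classical. Induction over isotropy groups goes back in this context to Wilczy\'nski~\cite{wil} and Fadell and Wong~\cite{FW}, and $G$-Jiang spaces for compact groups to Wong~\cite{wong}. The use of cyclic homotopies to compare lifts, and the centrality of their tracks, are due to Jiang~\cite{jiang} and Gottlieb~\cite{gottlieb}. Lemma~\ref{lemball} is Wecken's cancellation of two fixed points. We prove it by the homotopy theoretic method of Fadell~\cite{fadell} and Fadell and Husseini~\cite{FH}. The step which appears to be new is the application of the unrefined fixed point formula to $\tM/N$.

For finite groups, Klein and Williams~\cite{KW} give another approach, through equivariant stable homotopy theory. Ponto~\cite{ponto} and K\"u\c{c}\"uk~\cite{kucuk} compare the resulting obstruction with the earlier invariants.

Section~\ref{sec2} recalls the Lefschetz invariants. Section~\ref{sec3} shows how to remove suitable pairs of fixed point orbits, and Section~\ref{sec4} obtains such pairs from the Jiang condition. The theorem follows in Section~\ref{sec5}.

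\section{The Equivariant Lefschetz Class}\label{sec2}

Throughout, $G$ is a discrete group and $X$ is a cocompact proper smooth $G$-manifold, possibly with boundary. An equivariant triangulation~\cite{illman} makes $X$ a finite proper $G$-CW-complex.

For $x\in X$, let $X(x)$ be the component of $X^{G_x}$ containing $x$. We call the sets $X(x)$ the \emph{strata} of $X$. They are subcomplexes and submanifolds, with boundary contained in $\partial X$. They form a locally finite family with finitely many $G$-orbits. For a stratum $M$ we use the following notation:
\begin{itemize}
\item $H$ is the pointwise stabilizer of $M$, so $M$ is a component of $X^H$.
\item $W=\{g\in G\mid gM=M\}/H$. This group acts effectively, properly and cocompactly on $M$.
\item $S=\{y\in M\mid G_y\neq H\}$. This is the union of the strata properly contained in $M$, and $W$ acts freely on $M\setminus S$.
\end{itemize}
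For $M=X(x)$, the objects $M$, $W$, $S$ are written $X^H(x)$, $WH_x$, $X^{>H}(x)$ in~\cite{weber}.

Let $\Gamma$ be a discrete group, and let $f$ be a cellular $\Gamma$-self-map of a finite proper $\Gamma$-CW-complex. For an open cell $e$, let $i(f,e)$ be $(-1)^{\dim e}$ times the coefficient of $e$ in the cellular chain $f_*(e)$. The \emph{orbifold Lefschetz number} of $f$ is the following sum over the orbits of cells:
\[
L^{\Q\Gamma}(f)=\sum_{\Gamma e}|\Gamma_e|^{-1}\, i(f,e).
\]
For a cellular $G$-map $f\colon X\to X$, the coefficient of the \emph{equivariant Lefschetz class}~\cite[Definition~3.6]{LR} at a stratum $M$ is
\[
L_G(f)_M=\sum_{We,\ e\subseteq M\setminus S} i(f,e).
\]
It is zero if $f(M)\not\subseteq M$, and otherwise it is the Lefschetz number over $\Z W$ of $f$ on the pair $(M,S)$. Both invariants depend only on the equivariant homotopy class of the map~\cite[Lemma~1.6]{LR}. They are defined for all equivariant maps by cellular approximation.

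A fixed point $z$ of a smooth map $f$ is \emph{nondegenerate} if $\det(\id-T_zf)\neq0$. In that case $\varepsilon(z)=\pm1$ denotes the sign of this determinant.

\begin{Thm}[{L\"uck and Rosenberg~\cite[Theorem~2.1]{LR}}]\label{thmLR}
Let $f$ be a smooth $\Gamma$-self-map of a cocompact proper smooth $\Gamma$-manifold. Suppose that all fixed points are nondegenerate and that none lies on the boundary. Then there are finitely many fixed point orbits, and
\[
L^{\Q\Gamma}(f)=\sum_{\Gamma z\subseteq\Fix(f)}|\Gamma_z|^{-1}\,\varepsilon(z).
\]
\end{Thm}

The hypothesis $L_G(f)=0$ enters only through the next lemma. It is also contained in~\cite{LR}, but a count of cells suffices to prove it.

\begin{Lem}\label{lemcount}
If $L_G(f)=0$, then $L^{\Q W}(f|_M)=0$ for every stratum $M$ with $f(M)\subseteq M$.
\end{Lem}

\begin{proof}
We may take $f$ to be cellular. All points $y$ of an open cell $e$ have the same stratum $X(y)$, which we call $X(e)$. Collecting the cells of $M$ by $G$-orbits gives
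\[
L^{\Q W}(f|_M)=\sum_{Ge}c(e)\,i(f,e),
\]
where $c(e)$ is the sum of $|W_{e'}|^{-1}$ over the $W$-orbits of cells $e'\in Ge$ lying in $M$. If $X(e_1)=X(e_2)$, then $ge_1\mapsto ge_2$ is a $G$-bijection $Ge_1\to Ge_2$. It matches the cells lying in $M$, because $ge_j\subseteq M$ is equivalent to $gX(e_j)\subseteq M$. So $c(e)$ depends only on the orbit of $X(e)$. Hence the sum is a linear combination of the coefficients $L_G(f)_{M'}$.
\end{proof}

\section{Cancelling Fixed Point Orbits}\label{sec3}

Fixed points will be removed two at a time, inside a ball. We first treat a single ball, with no group action.

\begin{Lem}\label{lemball}
Let $M$ be a connected smooth manifold of dimension $n\geq3$, and let $B$ be a smoothly embedded closed $n$-ball in its interior. Let $f\colon B\to M$ be a smooth map with exactly two fixed points $z_0,z_1$, which are nondegenerate, of opposite signs, and not on $\partial B$. Suppose that a path $c$ in $B$ from $z_0$ to $z_1$ is homotopic in $M$ to $f\circ c$, relative to the endpoints. Then $f$ is homotopic relative to $\partial B$ to a map without fixed points.
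\end{Lem}

\begin{proof}
Choose a chart $\R^n\subseteq M$ in which $B$ is the unit ball, and a compactly supported smooth function $\rho$ on $\R^n$ which equals $1$ on $2B$. For $y\in B$, let $\theta_y\colon M\to M$ be the time-one flow of the vector field $v\mapsto-\rho(v)y$. Then $\theta_y(v)=v-y$ for $v\in B$. Put
\[
g(y)=\theta_y(f(y)).
\]
The points sent to $0$ by $g$ are exactly the fixed points of $f$. Near them we have $g(y)=f(y)-y$, so the two local degrees of $g$ are opposite. The loop $g\circ c$ is homotopic to the constant loop $t\mapsto\theta_{c(t)}(c(t))=0$.

Let $D$ be the preimage of $0$ in the universal covering $\tM$. A lift of $g$ is a map
\[
\tilde g\colon(B,\partial B)\to(\tM,\tM\setminus D),
\]
and it sends $z_0$ and $z_1$ to the same point of $D$. The group $H_j(\tM,\tM\setminus D)$ vanishes for $j<n$ and equals $\bigoplus_D\Z$ for $j=n$. The coordinates of $\tilde g_*[B,\partial B]$ are the sums of the local degrees over the points of $D$, so this class is zero.

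Since $n\geq3$, the space $\tM\setminus D$ is simply connected. By the relative Hurewicz theorem, $\tilde g$ is trivial in $\pi_n(\tM,\tM\setminus D)$. Thus it is homotopic relative to $\partial B$ to a map into $\tM\setminus D$. Project this homotopy to a homotopy $g_t$ in $M$, and set $f_t(y)=\theta_y^{-1}(g_t(y))$.
\end{proof}

The following conditions provide enough room to find such balls. In~\cite[Definition~4.3]{weber} they are imposed on all components of all fixed point sets. We need them only for strata.

\begin{Def}\label{defgap}
The $G$-manifold $X$ satisfies the \emph{standard gap hypotheses} if every stratum $M$ has $\dim M\geq3$ and $\dim M-\dim S\geq2$.
\end{Def}

Fix a stratum $M$. Let $q\colon\tM\to M$ be its universal covering, and put $U=M\setminus(S\cup\partial M)$.

\begin{Def}
A $W$-map $f\colon M\to M$ is \emph{generic} if it is smooth and all its fixed points are nondegenerate and lie in $U$. Two fixed point orbits of such a map form a \emph{cancelling pair} if they have opposite signs and some lift $\tM\to\tM$ of $f$ fixes a point over each of them.
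\end{Def}

By Theorem~\ref{thmLR}, a generic map has finitely many fixed point orbits.

\begin{Prop}\label{propcancel}
Suppose that $X$ satisfies the standard gap hypotheses. Let $f\colon M\to M$ be a generic $W$-map whose fixed point orbits can be partitioned into cancelling pairs. Then $f$ is $W$-homotopic relative to $S$ to a map without fixed points.
\end{Prop}

\begin{proof}
For each pair, choose points $\tilde z_0,\tilde z_1$ over its two orbits which are fixed by a common lift $F$. Since $S$ is a locally finite union of submanifolds of codimension at least two, $q^{-1}(U)$ is connected. Join $\tilde z_0$ to $\tilde z_1$ by a path in $q^{-1}(U)$, and project the path to $U/W$.

The quotient $U/W$ is a manifold of dimension at least three. By general position, our finitely many paths are homotopic relative to their endpoints to disjoint smoothly embedded arcs. Thicken these to disjoint closed balls. Every fixed point orbit is an endpoint of an arc, so each ball contains just the two orbits of its own pair, in its interior.

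Since $q^{-1}(U)\to U/W$ is a covering, the ball of a given pair lifts to a ball $\widetilde B$ containing $\tilde z_0$ and $\tilde z_1$. A path $\tilde c$ between these points in $\widetilde B$ has the same endpoints as $F\circ\tilde c$, and $\tM$ is simply connected. Hence Lemma~\ref{lemball} applies to $B=q(\widetilde B)$ and $c=q\circ\tilde c$.

The $W$-translates of all the balls $B$ are disjoint, form a locally finite family, and miss $S$. Extend the homotopies given by the lemma equivariantly to these translates, and keep $f$ unchanged elsewhere.
\end{proof}

\section{The $G$-Jiang Condition}\label{sec4}

It remains to find cancelling pairs. We recall the condition of~\cite[Definition~5.2]{weber}.

\begin{Def}
The space $X$ is a \emph{$G$-Jiang space} if, for every subgroup $H\leq G$ and every $x\in X^H$, each element of $\pi_1(X^H,x)$ is represented by the track $t\mapsto h_t(x)$ of a $G$-homotopy $h$ from $\id_X$ to $\id_X$.
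\end{Def}

It is equivalent to require this for one base point in one component from each orbit of components, and that is all we use.

Fix a stratum $M$ again, and let $\pi$ be the deck group of $q\colon\tM\to M$. The lifts of the elements of $W$ to $\tM$ form a group $\Gamma$, which is an extension
\[
1\to\pi\to\Gamma\to W\to1.
\]

\begin{Lem}\label{lemjiang}
If $X$ is a $G$-Jiang space, then every $a\in\pi$ is central in $\Gamma$ and is $\Gamma$-homotopic to $\id_{\tM}$.
\end{Lem}

\begin{proof}
Choose a $G$-homotopy $h$ from $\id_X$ to $\id_X$ whose track at a base point of $M$ corresponds to $a$. It restricts to a $W$-homotopy of $M$. The lift $\tilde h$ starting at the identity ends at $a$. For $\gamma\in\Gamma$, the homotopy $\gamma\tilde h_t\gamma^{-1}$ is another lift starting at the identity, so it equals $\tilde h_t$. Thus every $\tilde h_t$ commutes with $\Gamma$, including $\tilde h_1=a$.
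\end{proof}

The next proposition is the central step of the proof.

\begin{Prop}\label{proppairs}
Let $X$ be a $G$-Jiang space, and let $f\colon M\to M$ be a generic $W$-map with $L^{\Q W}(f)=0$. Then the fixed point orbits of $f$ can be partitioned into cancelling pairs.
\end{Prop}

\begin{proof}
Choose a lift $F\colon\tM\to\tM$ of $f$. For $\gamma\in\Gamma$, the maps $F\gamma$ and $\gamma F$ cover the same self-map of $M$. So there is a unique $\delta(\gamma)\in\pi$ with
\begin{equation}\label{eqdelta}
F\gamma=\delta(\gamma)\,\gamma F.
\end{equation}
Since $\pi$ is central, $\delta\colon\Gamma\to\pi$ is a homomorphism. Its image $N$ is a central subgroup of $\Gamma$.

For $\tilde z\in q^{-1}(\Fix(f))$, define $\alpha(\tilde z)\in\pi$ by $F(\tilde z)=\alpha(\tilde z)\tilde z$. Equation~\eqref{eqdelta} and centrality give $\alpha(\gamma\tilde z)=\delta(\gamma)\alpha(\tilde z)$. Hence the values of $\alpha$ over a fixed point orbit $Wz$ fill exactly one coset of $N$. Call this coset the \emph{label} of the orbit. If two orbits have the label $aN$, then $a^{-1}F$ fixes a point over each of them. It therefore suffices to show that, for every coset $aN$, the signs of the orbits with label $aN$ add up to zero.

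The group $\hG=\Gamma/N$ acts on $\hM=\tM/N$. It is the extension of $W$ by the deck group $\pi/N$ of $\hM\to M$. So the action is proper, is free over $U$, and has the compact quotient $M/W$. By~\eqref{eqdelta}, $F$ descends to a map $\hF\colon\hM\to\hM$, and \emph{this map is $\hG$-equivariant}. By Lemma~\ref{lemjiang}, all the maps $a^{-1}\hF$ with $a\in\pi$ are $\hG$-equivariant and $\hG$-homotopic. They thus have a common orbifold Lefschetz number $m$.

The fixed points of $a^{-1}\hF$ are precisely the points of $\hM$ lying over the orbits with label $aN$. Over each such $W$-orbit lies one free $\hG$-orbit. It is nondegenerate and has the same sign, since $\hM\to M$ is a local diffeomorphism. Theorem~\ref{thmLR}, applied to $a^{-1}\hF$, yields
\[
\sum_{Wz\text{ with label }aN}\varepsilon(z)=m\qquad\text{for every }aN\in\pi/N.
\]
Applied to $f$, the same theorem says that the signs of all the finitely many fixed point orbits add up to $L^{\Q W}(f)=0$. So $m$ can be neither positive nor negative.
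\end{proof}

\section[The Converse of the Lefschetz Theorem]{The Converse of the Equivariant Lefschetz Fixed Point Theorem}\label{sec5}

We now apply the two propositions to the strata in order of decreasing isotropy.

\begin{Thm}[{Weber~\cite[Theorem~6.3]{weber}}]\label{thmmain}
Let $G$ be a discrete group, and let $X$ be a cocompact proper smooth $G$-manifold. Suppose that $X$ satisfies the standard gap hypotheses and is a $G$-Jiang space. Then every $G$-map $f\colon X\to X$ with $L_G(f)=0$ is $G$-homotopic to a $G$-map without fixed points.
\end{Thm}

\begin{proof}
The sets $X_k=\{x\in X\mid |G_x|\geq k\}$ are $G$-subcomplexes. We have $X_1=X$, and $X_k$ is empty for large $k$. Since $L_G(f)$ is a $G$-homotopy invariant, it suffices to show the following: if $f$ has no fixed points on $X_{k+1}$, then it is $G$-homotopic to a map with no fixed points on $X_k$.

We may assume that $f$ is smooth and has its image in the interior of $X$. This is the usual approximation: push inwards along an invariant vector field, then smooth in finitely many slices, averaging over the finite isotropy groups. The change can be made uniformly small in an invariant metric. As $X_{k+1}/G$ is compact, it then creates no fixed points on $X_{k+1}$.

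Let $M$ be a stratum with $|H|=k$, so that $S=M\cap X_{k+1}$. We claim that $f|_M\colon M\to X^H$ is $W$-homotopic relative to $S$ to a map without fixed points. If $f(M)\not\subseteq M$, then $f(M)$ lies in another component of $X^H$, and there is nothing to do.

Suppose that $f(M)\subseteq M$. All fixed points of $f|_M$ lie in $U$, and they form a compact subset of $U/W$. This subset is where the sections of the bundle
\[
(U\times M)/W\to U/W
\]
defined by $f$ and by the identity meet. By ordinary transversality, a perturbation with compact support in $U/W$ makes $f|_M$ generic. Lemma~\ref{lemcount} and homotopy invariance show that its orbifold Lefschetz number is zero. The claim now follows from Propositions~\ref{proppairs} and~\ref{propcancel}.

Choose such a homotopy for one stratum in each $G$-orbit of strata with $|H|=k$, and translate it to the others. These strata and $X_{k+1}$ form a locally finite closed cover of $X_k$, and distinct members meet only in $X_{k+1}$. Together with the constant homotopy on $X_{k+1}$, we therefore obtain a $G$-homotopy from $f|_{X_k}$ to a map without fixed points. It extends to $X$ by the equivariant homotopy extension property of $(X,X_k)$.
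\end{proof}

\begin{Rem}
The proof uses less than the stated hypotheses. The dimension conditions and the Jiang condition are needed only for strata $M$ with $f(M)\subseteq M$. Moreover, Lemma~\ref{lemjiang} only requires that each loop in $M$ be, up to homotopy, the track of a $W$-homotopy from $\id_M$ to $\id_M$. This homotopy need not extend to $X$.
\end{Rem}

\end{document}
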